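\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\br}[1]{[\![\,#1\,]\!]}
\newcommand{\Qb}{\bar Q}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Beyond Slow Rescaling: The Heavy Quark Expansion\\ for Charm Production by Neutrinos}

\vspace{.8cm}
{\large\bf Abstract}
\end{center}

Extracting $|V_{cd}|$ and $|V_{cs}|$ from neutrino scattering requires knowing how the quark mass $m$ suppresses charm production. This is known through NNLO at leading twist, but the nonperturbative terms of order $\Lambda^2/(Q^2+m^2)$ have been treated only in part. I derive them completely at tree level, for all five structure functions and any $Q^2/m^2$. From them follow mass-dependent sum rules, the $1/m^2$ correction to the total cross section, and a ratio for the CKM parameters in which all tree-level twist-four terms cancel.

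\vspace{1cm}

At NuFact'00 Bigi \cite{BIGI} estimated that charm production by neutrinos could be predicted to 20\%, and $|V_{cd}|$ and $|V_{cs}|$ extracted to 10\%. He traced the limitation to the modelling of the charm threshold and to fragmentation, and he proposed importing the methods used for heavy flavour decays. For decays those methods give the complete $1/m^2$ correction \cite{HQE}. To my knowledge its counterpart for production has not been given. This paper supplies it:
\begin{itemize}
\item The twist-four terms are described by four functions that do not depend on $m$. All mass dependence is explicit, and it remains valid down to $Q^2=0$.
\item Two of the functions drop out for a massless quark. They reduce to a mean square transverse momentum and a two-gluon correlator. The first moments involve no new parameter and the second moments involve one.
\item The terms can be eliminated from the CKM determination without knowing any of the four functions.
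\end{itemize}
The unknown corrections to the inclusive rate thereby move from order $\Lambda^2/\Qb^2$ to orders $\alpha_s\Lambda^2/\Qb^2$ and $\Lambda^4/\Qb^4$, where $\Qb^2=Q^2+m^2$. Since the rate is summed over all states of net charm one, no fragmentation function enters it.

\section{Basic Quantities}

The present state of the theory is as follows.
\begin{itemize}
\item At leading twist the mass enters through slow rescaling \cite{SLOW} and can be taken to be a short-distance mass \cite{MASS}. The ${\cal O}(\alpha_s^2)$ corrections are known numerically \cite{BERGER} and analytically \cite{NNLO}. Target mass corrections are known as well \cite{KR}.
\item The complete tree-level twist-four terms are known for \emph{massless} quarks \cite{SV,TW4}. The NOMAD dimuon analysis took its twist-four terms from fits to inclusive data \cite{NOMAD}.
\item The closest earlier work is that of Qiu and Vitev \cite{QV}. They kept the charm mass and summed the power corrections that are enhanced by the size of a nucleus, finding that in $F_1$ and $F_3$ the mass only rescales $x$. Terms without this enhancement were left out, and for a free nucleon they are the only ones.
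\end{itemize}
Meanwhile a leading-order fit projects parametric errors below 0.1\% on $|V_{cd}|$ and $|V_{cs}|$ for neutrinos from a muon collider \cite{MUC}.

Let $J^\mu$ be the $V-A$ current that turns a light quark ($d$ or $s$) into charm, with the CKM factor $V$ removed. For a spin-averaged nucleon of momentum $p$ and mass $M$,
\begin{equation}
W^{\mu\nu}=\frac1{4\pi}\int d^4y\,e^{iq\cdot y}\,\langle [J^{\mu\dagger}(y),J^\nu(0)]\rangle .
\end{equation}
With $x=Q^2/2p\cdot q$ and $\rho^2=1+4M^2x^2/Q^2$ I define
\begin{equation}
\kappa=\frac{m^2}{\Qb^2}\;,\qquad \lambda=1-\kappa\;,\qquad \xi=\frac{2x}{\lambda(1+\rho)}\;.
\end{equation}
Vector components are $a^\pm=a^0\pm a^3$ and $a^{R,L}=a^1\pm ia^2$. I take $p$ and $q$ along the 3-axis and scale the $\pm$ components so that
\begin{equation}
p^+=1\;,\quad p^-=M^2\;,\quad q^+=-\lambda\xi\;,\quad q^-=\Qb^2/\xi\equiv 1/z\;.
\end{equation}
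The transverse structure functions are $\Phi_\mp=\frac12(F_1\pm\frac12\rho F_3)$. The other three are $\Phi_{ab}=e_a\cdot W\cdot e_b$ with $a,b\in\{0,q\}$, where
\begin{equation}
(e_a^+,e_a^-)=(\omega_a\lambda\xi,\;q^-)/Q\;,\qquad \omega_0=+1\;,\quad\omega_q=-1\;.
\end{equation}
Thus $\Phi_{00}=\rho^2F_2/2x-F_1$, while $\Phi_{0q}$ and $\Phi_{qq}$ matter only for a massive lepton.

Write the left-handed light quark field as a Weyl spinor $\psi=(\eta,\chi)^T$, and let $P_\mu=iD_\mu$ and $\Delta=(P^+-\xi)^{-1}$. For an operator $X$ that depends on $\xi$ put
\begin{equation}
\br{X}=\frac i\pi\Big(\langle X\rangle_{\xi-i0}-\langle X\rangle_{\xi+i0}\Big)\;,
\end{equation}
so that a single $\Delta$ becomes $2\delta(P^+-\xi)$. The ordinary quark distribution is $f=\br{\chi^\dagger\Delta\chi}$. The four further functions are
\begin{align}
\ell&=\br{\eta^\dagger\Delta\eta}\;,& h&=\br{\chi^\dagger\Delta P^LP^R\Delta\chi}\;,\nonumber\\
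g&=\br{\chi^\dagger\Delta P^-\Delta\chi}\;,& k&=\br{\chi^\dagger\big(\Delta P^RP^L\Delta-\{\Delta,P^-\}\big)\chi}\;.\label{DEF}
\end{align}
They are gauge invariant and do not involve $m$ or $Q^2$.

{\bf The main result} is that at tree level, up to terms of twist six,
\begin{align}
\Phi_-&=f+\frac{\xi h-\kappa\,\xi^2g}{\Qb^2}\;,\label{PM}\\
\Phi_+&=\frac{\kappa\,\xi^2\ell}{\Qb^2}\;,\label{PP}\\
Q^2\Phi_{ab}&=m^2f+(1+\omega_a\lambda)(1+\omega_b\lambda)\,\xi^2\ell+\kappa\,\xi k-\kappa^2\xi^2g\;.\label{PL}
\end{align}
For $\Phi_2\equiv\lambda\rho^2F_2/2x=\lambda(\Phi_-+\Phi_++\Phi_{00})$ this gives
\begin{equation}
\Phi_2=f+\frac{Q^2\,(\xi h+4\xi^2\ell)+m^2\,(\xi k-\xi^2g+\xi^2\ell)}{\Qb^4}\;.\label{P2}
\end{equation}
The terms in $g$ and $k$, and all of $\Phi_+$, cannot be obtained by rescaling a massless formula. Two relations hold whatever the four functions are:
\begin{equation}
\kappa\,(\Phi_{00}-\Phi_{qq})=4\Phi_+=2\,(\Phi_{0q}-\Phi_{qq})\;.
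\end{equation}
The known perturbative corrections at leading twist are to be added to these expressions. I neglect the light quark mass, although Eqs.~(\ref{PM}) and (\ref{PP}) hold with it included. Beauty production from $u$ quarks obeys the same equations.

As with any operator product expansion, these are statements about moments. Crossing gives $\Phi(-\xi)=-\bar\Phi(\xi)$, where $\bar\Phi$ refers to the antineutrino and the opposite helicity. By Cauchy's theorem a convergent moment $\int d\xi\,\xi^n\Phi$, taken over both signs of $\xi$, is an integral of the forward amplitude over the circle $|\xi|=\Qb^2/QM$. On this circle $q$ is Euclidean, and the heavy quark keeps the two currents close together even at $Q^2=0$. Using the equations pointwise, or over a restricted range of $\xi$, requires quark-hadron duality in addition.

\section{Deriving the Expansion}

I use the external field method of Refs.~\cite{SV,BB}, which is also familiar for heavy-light currents from light-cone sum rules \cite{BBKR}.

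The operators in the expansion contain only light fields; the charm content of the nucleon is generated by loops. In a tree graph exactly one path joins the two currents. It carries both the heavy flavour and the momentum $q$, and all other lines are soft. The complete tree-level expansion is therefore given by the heavy quark propagator in an external gluon field. Massless scattering has additional graphs with four quark legs and a hard gluon. Here they would need external heavy quarks and are absent.

Only the left-left block of the propagator is needed. With $\Pi=q+P$,
\begin{equation}
W^{\mu\nu}=\br{\psi^\dagger\bar\sigma^\mu S\,\bar\sigma^\nu\psi}\;,\qquad
S=\sigma\cdot\Pi\;{\cal D}^{-1}\;,\qquad {\cal D}=\bar\sigma\cdot\Pi\;\sigma\cdot\Pi-m^2\;,
\end{equation}
where
\begin{equation}
\bar\sigma\cdot\Pi=\begin{pmatrix}\Pi^+&P^L\\P^R&\Pi^-\end{pmatrix},\qquad
\sigma\cdot\Pi=\begin{pmatrix}\Pi^-&-P^L\\-P^R&\Pi^+\end{pmatrix}.
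\end{equation}
Now $\Pi^+=\Delta^{-1}+\kappa\xi$, $\Pi^-=z^{-1}+P^-$ and $\kappa\xi/z=m^2$. Hence, exactly,
\begin{equation}
{\cal D}=\frac{\Delta^{-1}}z+Y\;,\qquad
Y=\begin{pmatrix}\Pi^+P^--P^LP^R&[P^L,P^+]\\ {}[P^R,P^-]&P^-\Pi^+-P^RP^L\end{pmatrix},
\end{equation}
\begin{equation}
{\cal D}^{-1}=z\sum_{j\ge0}(-z\,\Delta Y)^j\Delta\;.\label{SER}
\end{equation}
Since $z=\xi/\Qb^2$, this is the expansion in $1/\Qb^2$ at fixed $\xi$ and $\kappa$. It contains no odd power of $1/\Qb$.

Let $U=\Pi^+\Delta=1+\kappa\xi\Delta$, and note that $\Delta Y_{12}\Delta=\Delta P^L-P^L\Delta$. Multiplying Eq.~(\ref{SER}) by $\sigma\cdot\Pi$ gives
\begin{align}
S_{11}&=\Delta+z\,(P^-\Delta-\Delta Y_{11}\Delta)+{\cal O}(z^2)\nonumber\\
&=\Delta+z\,\Delta(P^LP^R-\kappa\xi P^-)\Delta+{\cal O}(z^2)\;,\\
S_{12}&=-z\,\Delta Y_{12}\Delta-z\,P^L\Delta+{\cal O}(z^2)=-z\,\Delta P^L+{\cal O}(z^2)\;,\\
S_{21}&=-z\,P^R\Delta+{\cal O}(z^2)\;,\\
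S_{22}&=zU+z^2\,(P^R\Delta Y_{12}\Delta-UY_{22}\Delta)+{\cal O}(z^3)\nonumber\\
&=zU+z^2\,(P^R\Delta P^L+\kappa\xi\,\Delta P^RP^L\Delta-UP^-U)+{\cal O}(z^3)\;.
\end{align}

A transverse $W$ boson interchanges the two spinor components, so that
\begin{equation}
\Phi_-=\br{\chi^\dagger S_{11}\chi}\;,\qquad \Phi_+=\br{\eta^\dagger S_{22}\eta}\;.
\end{equation}
Terms without a $\Delta$ have no discontinuity, and Eqs.~(\ref{PM}) and (\ref{PP}) follow.

The other vertices are $Q\,e_a\cdot\bar\sigma={\rm diag}(\omega_a\lambda\xi,1/z)$. Therefore
\begin{align}
Q^2\Phi_{ab}={}&z^{-2}\br{\chi^\dagger S_{22}\chi}
+\frac{\lambda\xi}z\,\br{\omega_a\,\eta^\dagger S_{12}\chi+\omega_b\,\chi^\dagger S_{21}\eta}\nonumber\\
&+\omega_a\omega_b\lambda^2\xi^2\,\br{\eta^\dagger S_{11}\eta}\;.\label{LONG}
\end{align}
In forward matrix elements the light quark fields obey
\begin{equation}
P^L\chi=-P^+\eta\;,\qquad P^-\chi=-P^R\eta\;,\label{EOM}
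\end{equation}
and the conjugate equations. These give
\begin{equation}
\br{\chi^\dagger P^R\Delta P^L\chi}=\xi^2\ell\;,\qquad
\br{\eta^\dagger\Delta P^L\chi}=\br{\chi^\dagger P^R\Delta\eta}=-\xi\ell\;.
\end{equation}
The three terms of Eq.~(\ref{LONG}) are then, in order,
\[
m^2f+\xi^2\ell+\kappa\xi k-\kappa^2\xi^2g\;,\qquad (\omega_a+\omega_b)\lambda\,\xi^2\ell\;,\qquad \omega_a\omega_b\lambda^2\xi^2\ell\;.
\]
Their sum is Eq.~(\ref{PL}), which completes the derivation.

One fact about higher twists will be needed later. The matrix $Y$ is linear in $\kappa$. By Eq.~(\ref{SER}), \emph{the coefficient of $1/\Qb^{2j}$ in $\Phi_-$ is a polynomial in $\kappa$ of degree at most $j$}.

\section{Identifying the New Parameters}

Lorentz invariance relates the functions in Eq.~(\ref{DEF}). Consider the tensor
\begin{equation}
O^{\mu_0\mu_1\ldots\mu_n}=\langle\psi^\dagger\bar\sigma^{\mu_0}P^{\mu_1}\cdots P^{\mu_n}\psi\rangle\;.
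\end{equation}
The values $\mu_0=+,-,R,L$ select $2\chi^\dagger\chi$, $2\eta^\dagger\eta$, $-2\eta^\dagger\chi$ and $-2\chi^\dagger\eta$. Let $E_i$ be the component with $\mu_i=-$, and $T_{ij}$ the one with $\mu_i=R$ and $\mu_j=L$, all other indices being $+$. Denote moments by $f_n=\int d\xi\,\xi^nf$, and likewise for the other functions. Expanding $\Delta$ in $1/\xi$ gives $f_n=O^{+\ldots+}$ and
\begin{align}
\ell_n&=E_0\;,& h_{n-1}&=-\sum_{i=1}^{n-1}T_{i+1,i}\;,\nonumber\\
g_n&=-\sum_{i=1}^nE_i\;,& k_{n-1}&=-\sum_{i=1}^{n-1}T_{i,i+1}-E_1-E_n\;.\label{MOM}
\end{align}

The tensor is built from $p^\mu$, the metric and the Levi-Civita symbol. Only three kinds of term contribute to $E_i$ and $T_{ij}$:
\begin{itemize}
\item The term $f_n\,p\cdots p$ gives $M^2f_n$ to every $E_i$.
\item A term $b\,g^{\mu_i\mu_j}p\cdots p$ gives $2b$ to $E_i$ and $E_j$, and $-2b$ to $T_{ij}$ and $T_{ji}$.
\item A term $\varepsilon^{\mu_i\mu_j\mu_{j'}\alpha}p_\alpha\,p\cdots p$ gives a common value to $T_{ij}$, $T_{jj'}$ and $T_{j'i}$, and the opposite value to their transposes.
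\end{itemize}
It follows that
\begin{equation}
E_i+\sum_{j\ne i}T_{ij}=E_i+\sum_{j\ne i}T_{ji}=M^2f_n\;,\qquad i=0,\ldots,n\;.\label{LIR}
\end{equation}
For $n\ge2$, Eq.~(\ref{EOM}) and its conjugate give
\begin{equation}
E_0=T_{0n}=T_{10}=T_{1n}\;,\qquad E_1=T_{01}\;.\label{EOM2}
\end{equation}

The traceless symmetric part of $O$ has twist two and contributes $M^2f_n/(n+1)$ to every $E_i$ and $T_{ij}$. This is the target mass correction. For $\xi>0$, with $I(\xi)=M^2\int_\xi^1f(y)\,dy/y$, it amounts to
\begin{equation}
\ell\to I\;,\qquad h\to(\xi^2I)'\;,\qquad g\to(\xi I)'\;,\qquad k\to\xi^2I'\;.\label{TM}
\end{equation}
A hat will denote what remains after this part is subtracted. Hatted quantities obey Eq.~(\ref{EOM2}), and Eq.~(\ref{LIR}) with zero on the right.

Define $\tau(\xi)$ through the quark correlator with a straight gauge link at small transverse separation $\vec b$:
\begin{equation}
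2\langle\chi^\dagger e^{-i\alpha P^++i\vec b\cdot\vec P_\perp}\chi\rangle=\int d\xi\,e^{-i\alpha\xi}\Big[f(\xi)-\tfrac14\vec b^{\,2}\,\tau(\xi)+\ldots\Big]\;.
\end{equation}
This is the $k_\perp^2$ moment of Radyushkin's straight-link distribution. It is also the leading power correction to the pseudo-distributions studied in lattice QCD \cite{RAD}. Expanding the exponential shows that $n(n-1)\tau_{n-2}$ is the sum of all $T_{ij}$ with $i,j\ge1$.

Sum the first form of Eq.~(\ref{LIR}) over $i\ge1$ and use the second form at $i=0$. The result is
\begin{equation}
\hat g_n=n(n-1)\,\hat\tau_{n-2}-\hat\ell_n\;.\label{GN}
\end{equation}
Next eliminate $\hat E_1$ from $\hat k_{n-1}$ with the first form of Eq.~(\ref{LIR}), and $\hat E_n$ with the second. Using Eq.~(\ref{EOM2}),
\begin{equation}
\hat k_{n-1}=(n+1)\,\hat\ell_n-\sum_{i=1}^{n-1}\big(T_{i,i+1}-T_{1,i+1}-T_{in}+T_{1n}\big)\;.\label{KN}
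\end{equation}
The bracket equals $2\langle\chi^\dagger[(P^+)^{i-1},P^R]\,[P^L,(P^+)^{n-1-i}]\chi\rangle$. It contains two gluon field strengths and vanishes unless $n\ge4$. In terms of functions,
\begin{equation}
\hat g=\hat\tau''-\hat\ell\;,\qquad \hat k=-\xi^2\hat\ell\,'+\zeta\;,\qquad
\zeta=\br{\chi^\dagger[\Delta,P^R][P^L,\Delta]\chi}\;.
\end{equation}
The quark mass thus brings in $\hat\tau$ and the two-gluon correlator $\zeta$, and $\zeta$ does not appear in the transverse cross sections.

{\em First moments.} Take $n=2$ and set $B=\hat\ell_2$. Eqs.~(\ref{LIR}) and (\ref{EOM2}) give successively $\hat T_{12}=B$, $\hat E_1=\hat E_2=-2B$ and $\hat T_{21}=4B$. Hence
\begin{equation}
\hat h_1=-4B\;,\qquad \hat g_2=4B\;,\qquad \hat k_1=3B\;.\label{SPIN1}
\end{equation}
Let $N=f_0$ be the valence number of the struck flavour. With target mass terms removed,
\begin{align}
\int d\xi\,(\Phi_-+\Phi_+)&=N-\frac{(4Q^2+7m^2)\,B}{\Qb^4}\;,\label{BJ}\\
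\int d\xi\,(\Phi_--\Phi_+)&=N-\frac{(4Q^2+9m^2)\,B}{\Qb^4}\;.\label{GLS}
\end{align}
These are the charm-changing parts of the unpolarized Bjorken and Gross--Llewellyn Smith sum rules. The constant $B$ is the same one that governs the massless sum rules.

{\em Second moments.} For $n=3$, Eqs.~(\ref{GN}) and (\ref{KN}) read $\hat g_3=6\hat\tau_1-\hat\ell_3$ and $\hat k_2=4\hat\ell_3$. Again without target mass terms,
\begin{equation}
\int d\xi\,\xi\,\Phi_2=f_1+\frac{Q^2(\hat h_2+4\hat\ell_3)+6m^2(\hat\ell_3-\hat\tau_1)}{\Qb^4}\;.
\end{equation}
The only parameter without a massless counterpart, here and in the other second moments, is $\hat\tau_1$.

\section{Testing the Result}

Five comparisons are available. The first four probe the mass dependence.

(i) {\em The Ward identity.} Since $\bar\sigma\cdot q\,\psi=\bar\sigma\cdot\Pi\,\psi$, one has exactly $Q^2\Phi_{qq}=m^2\br{\psi^\dagger{\cal D}^{-1}\bar\sigma\cdot q\,\psi}$. Evaluating this directly from Eqs.~(\ref{SER}) and (\ref{EOM}) gives $m^2[f+z(k-\kappa\xi g+\kappa\xi\ell)]$. This agrees with Eq.~(\ref{PL}).

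(ii) {\em The Adler sum rule.} Current algebra requires $\int dx\,F_2/2x=N$ for every $Q^2$ and $m$ \cite{ADLER}. To the present order the left side is $\int d\xi\,\Phi_2\,(1-\lambda M^2\xi^2/\Qb^2)$. Eqs.~(\ref{TM}) and (\ref{SPIN1}) give
\[
h_1+4\ell_2=M^2f_2\;,\qquad k_1-g_2+\ell_2=0\;.
\]
Inserting these in Eq.~(\ref{P2}) shows that the sum rule holds for all $\kappa$. It was not used as an input.

(iii) {\em Target mass terms.} Eq.~(\ref{TM}) yields
\[
F_1=f+\xi^2(2I-\lambda M^2f)/\Qb^2\;.
\]
This is the ${\cal O}(M^2)$ expansion of the known result for a massive quark \cite{KR}.

(iv) {\em The longitudinal term.} The factor $(1+\lambda)^2=(2-\kappa)^2$ that multiplies $\ell$ in $\Phi_{00}$ is the one found in Ref.~\cite{QV}.

(v) {\em The massless limit.} One has $3B=T_{21}-T_{12}=2\langle\chi^\dagger[P^L,P^R]\chi\rangle$, a chromomagnetic matrix element. For the light Dirac field $\Psi$ write
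\[
\langle\bar\Psi g_s\tilde G^{\mu\nu}\gamma_\nu\gamma_5\Psi\rangle=2p^\mu\langle\!\langle O\rangle\!\rangle\;.
\]
By covariance $\langle\bar\Psi g_sG^{12}\gamma^+\gamma_5\Psi\rangle$ has magnitude $\frac23|\langle\!\langle O\rangle\!\rangle|$. Thus $B=\frac29\langle\!\langle O\rangle\!\rangle$, up to the sign convention for $\tilde G$. At $m=0$, Eqs.~(\ref{BJ}) and (\ref{GLS}) then reproduce the coefficient $8/9$ of Ref.~\cite{SV}.

The last relation indicates the size of the effect. QCD sum rules estimate $\langle\!\langle O\rangle\!\rangle_{u+d}\simeq0.33$ GeV$^2$, with an uncertainty of about 50\% \cite{BK}. For an isoscalar target this means $B/N\simeq0.024$ GeV$^2$. At $Q^2=0$ and $m=1.3$ GeV the correction in Eq.~(\ref{GLS}) is then about $-13\%$. Replacing $Q^2$ by $\Qb^2$ in the massless formula would give $-6\%$. The factor $9/4$ between the two does not depend on the estimate.

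\section{The Cross Section and the CKM Parameters}

Let $s=2ME_\nu$, and neglect the lepton mass and $Q^2/M_W^2$. In the hatted terms the kinematics may be taken at $M=0$. Then $y=\Qb^2/\xi s$ and
\begin{equation}
\frac{d\sigma}{d\xi\,dQ^2}=\frac{G_F^2|V|^2}\pi\,\lambda\,\big[\Phi_-+(1-y)\Phi_{00}+(1-y)^2\Phi_+\big]\;.
\end{equation}
With $r=m^2/\xi s$ one has $\kappa=r/y$ and $dQ^2/\Qb^2=dy/y$, and $y$ runs from $r$ to 1. The integrals are elementary. Apart from the known target mass terms,
\begin{equation}
\sigma=\frac{G_F^2|V|^2}\pi\int_{m^2/s}^1\!d\xi\,\Big\{(1-r)^2\big(\xi s f-\xi^2\hat g\big)+w_h\,\xi\hat h+w_k\,\xi\hat k+w_\ell\,\xi^2\hat\ell\Big\}\;,\label{SIG}
\end{equation}
where
\begin{align}
w_h&=-\ln r-(1-r)\;,\qquad w_k=1-r+r\ln r\;,\nonumber\\
w_\ell&=-(4+2r-r^2)\ln r-(1-r)(7-2r)\;.
\end{align}

Inverse moments in the beam energy reduce to integer moments in $\xi$. They therefore include the threshold region without any appeal to local duality. For $n\ge2$, again apart from target mass terms,
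\begin{align}
\int_0^\infty\!\frac{ds}{s^{n+1}}\big[\sigma^\nu-(-1)^n\sigma^{\bar\nu}\big]
={}&\frac{G_F^2|V|^2}{\pi m^{2n}}\bigg\{\frac{2m^2f_n}{n(n^2-1)}+\frac{\hat h_{n+1}}{n^2(n+1)}+\frac{\hat k_{n+1}}{n(n+1)^2}\nonumber\\
&-\frac{2\hat g_{n+2}}{n(n+1)(n+2)}+C_n\hat\ell_{n+2}\bigg\}\;,\label{EMOM}
\end{align}
\[
C_n=\frac4{n^2}+\frac2{(n+1)^2}-\frac1{(n+2)^2}-\frac7n+\frac9{n+1}-\frac2{n+2}\;.
\]
This is the analogue for production of the $1/m^2$ formula for a semileptonic width. The mass in it is the short-distance quark mass, and the corrections are matrix elements of local operators.

For the CKM parameters the new terms need not be known. Let $X(t)$ be the measured $|V|^2\Phi_-$ at $\Qb^2=t$, averaged over $\xi$ with a fixed smooth weight. By Eq.~(\ref{PM}), its twist-four and ${\cal O}(M^2)$ parts consist of just two powers, $1/t$ and $1/t^2$. At fixed $x$ there is no such termination. Choose three values $t_i>m^2$ and form the extrapolation
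\begin{equation}
{\cal R}[X]=\sum_{i=1}^3c_iX(t_i)\;,\qquad c_i=\frac{t_i^2}{\prod_{j\ne i}(t_i-t_j)}\;.
\end{equation}
This is the second divided difference of $t^2X$. Hence
\begin{equation}
{\cal R}[1]=1\;,\qquad {\cal R}[t^{-1}]={\cal R}[t^{-2}]=0\;,\qquad {\cal R}[t^{-3}]=\frac1{t_1t_2t_3}\;.
\end{equation}
All tree-level twist-four terms cancel. By the polynomial property of Section 2, twist six contributes $t^{-2}$, $m^2t^{-3}$ and $m^4t^{-4}$, and the first of these cancels as well.

For the massless transition $d\to u$ at $Q^2=t_i$, all twist-four terms go as $1/t$, including the four-quark ones. They too cancel. For $t_i$ of a common order $t$ one obtains
\begin{equation}
\left|\frac{V_{cd}}{V_{ud}}\right|^2=K\,\frac{{\cal R}[X^{d\to c}]}{{\cal R}[X^{d\to u}]}
\left[1+{\cal O}\Big(\frac{\alpha_s\Lambda^2}t\Big)+{\cal O}\Big(\frac{m^2\Lambda^4}{t^3}\Big)\right].\label{CKM}
\end{equation}
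Here $K=1+{\cal O}(\alpha_s)$ is the leading-twist correction, which is available through NNLO. The parton distributions enter only through its ${\cal O}(\alpha_s)$ part. The $d$ quark can be isolated by the neutron--proton difference or by the net strangeness of the final state. Replacing $d$ by $s$ gives $|V_{cs}/V_{us}|$.

The ratio is also insensitive to the value assumed for the charm mass. If the true $m^2$ exceeds the assumed one by $\delta$, the leading term becomes $f(\xi(1+\delta/t))$. The terms linear and quadratic in $\delta$ cancel in ${\cal R}$, leaving $\delta^3\xi^3f'''/(6\,t_1t_2t_3)$. The twist-four terms leave a remainder of order $\delta\,m^2\Lambda^2/t^3$. Even an ambiguity of order $\Lambda$ in the quark mass thus affects the tree-level ratio only at order $\Lambda^3$.

The cost is statistical. For $t_1:t_2:t_3=1:2:4$ the weights are $(\frac13,-2,\frac83)$. Equal independent errors on the three inputs are magnified by a factor of about 3.3.

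\section{Summary}

The heavy quark expansion for charm production is now known at tree level through order $1/m^2$. (i) Eqs.~(\ref{PM})--(\ref{PL}) give the complete twist-four terms for any $Q^2/m^2$, and show that slow rescaling fails at this order. (ii) Eq.~(\ref{EMOM}) relates integrals over the threshold region to a short-distance mass and local operators. (iii) Eq.~(\ref{CKM}) removes the twist-four terms from the extraction of $|V_{cd}|$ and $|V_{cs}|$.

I have not computed the ${\cal O}(\alpha_s)$ corrections to the twist-four coefficients. They bring in purely gluonic operators, which can matter for the strange sea and at small $\xi$. I have made no fit to data and quote no numerical error on a CKM parameter. Such an error would also depend on the charm tagging efficiency, where fragmentation still plays a role.

\end{document}
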